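# A short proof that a rectangle has no odd dissection into congruent right trapezoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rao, Ren and Wang proved that a dissection of a square into congruent right trapezoids has an even number of tiles. We give a half-page proof that uses one additive invariant, has no case distinctions, and works for every rectangle. The same invariant shows that if a rectangle is dissected into an odd number of congruent quadrilaterals, then the tiles are rectangles.

## 1. Introduction

A *dissection* of a rectangle is a representation of it as a finite union of simple polygons, the *tiles*, with disjoint interiors. It need not be edge-to-edge, and congruences may include reflections. A *right trapezoid* is a quadrilateral with consecutive angles $\alpha,\ \pi/2,\ \pi/2,\ \pi-\alpha$, where $0<\alpha<\pi/2$.

### Known results

Rao, Ren and Wang [8] conjectured that if a square is dissected into an odd number $N$ of congruent convex polygons, then the tiles are rectangles. This extends questions of Danzer and of Yuan, Zamfirescu and Zamfirescu [10]. It is known for $N=3$ [6], for $N=5$ [10] and, by computer, for $N=7,9$ [5]. Triangles are excluded by the work of Thomas [9] and Monsky [7]. Convex polygons with six or more sides are excluded by a short angle count in [8].

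The main theorem of [8] excludes right trapezoids. Its proof, the only one I know of, has three parts.

1. For $\alpha\ne\pi/4,\pi/3$, a graph formed by the slanted sides is shown to have Eulerian components. It is decomposed into suitable cycles, whose lengths are shown to be even after an inspection of local configurations.
2. For $\alpha=\pi/4$, an undirected graph is used instead.
3. For $\alpha=\pi/3$, an area computation is followed by several pages on forbidden configurations.

The third part needs the dissected rectangle to be a square. For other rectangles this angle is left open [8, Question 2].

### What is new

The main contribution is a short proof, given in Section 2, of the following theorem. For squares it is [8, Theorem 1.2].

**Theorem 1.** *If a rectangle is dissected into $N$ congruent right trapezoids, then $N$ is even.*

The proof treats all angles at once and never examines how tiles meet at a vertex. It uses two textbook facts: the structure theorem for finitely generated abelian groups, and the fact that a primitive $2^k$-th root of unity has minimal polynomial $X^{2^{k-1}}+1$ for $k\ge1$.

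Section 3, which is not needed for Theorem 1, applies the method to general quadrilaterals. This case was left open in [8] and [5].

**Theorem 2.** *If a rectangle is dissected into an odd number of congruent polygons with at most four sides, convex or not, then the tiles are rectangles.*

For completeness, Section 4 reproves the other theorem of [8], on polygons with six or more sides.

### Sources of the ideas

Sums of side lengths weighted by an odd function of direction are the classical invariants of Hadwiger and Glur [2]. Laczkovich [3] applied such sums to tilings by congruent triangles; see also Beeson and Zhang [1, Section 4], where the weight is a character with values $\pm1$. Passing from equal absolute values to equal parities is a step that appears, for Gaussian integers, in [8, Section 4]. Here the weight is a complex character whose order is a power of $2$. This allows the parity step to be applied once, to the whole dissection.

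## 2. Proof of Theorem 1

Identify the plane with $\mathbb C$. Orient each polygon counterclockwise and regard each of its sides as a complex number $e$, with *direction* $e/|e|$.

Let a rectangle $R$ be dissected into congruent copies $P_1,\dots,P_N$ of a polygon $P$. Number them so that
$$P_j=u_jP+t_j\quad(j\le m),\qquad P_j=u_j\overline P+t_j\quad(j>m),$$
where $|u_j|=1$ and the bar denotes complex conjugation. Let $G$ be the multiplicative group generated by $i$, the $u_j$, and the directions of the sides of $P$. It contains the directions of the sides of all the tiles, and hence those of $R$.

Call a homomorphism $\chi:G\to\mathbb C^\times$ *admissible* if $\chi(-1)=-1$ and, for some $k\geq 1$, all its values are $2^k$-th roots of unity. For a polygon $Q$ with side directions in $G$, put
$$\Phi_\chi(Q)=\sum_{e\text{ a side of }Q}|e|\,\chi\!\left(\frac e{|e|}\right).$$

**Lemma 3.** *If $\Phi_\chi(P)\neq0$ for some admissible $\chi$, then $N$ is even.*

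*Proof.* Cut the sides of the tiles at all tile vertices. Each piece inside $R$ is traversed once in each direction, so its two contributions cancel, because $\chi(-u)=-\chi(u)$. Opposite sides of $R$ cancel for the same reason. Hence
$$\sum_{j=1}^N\Phi_\chi(P_j)=\Phi_\chi(R)=0. \tag{1}$$

Put $z=\Phi_\chi(P)$. As $e$ runs over the sides of $P$, the counterclockwise sides of $\overline P$ are the numbers $-\bar e$. Since $\chi(\bar u)=\chi(u)^{-1}=\overline{\chi(u)}$, we get $\Phi_\chi(\overline P)=-\bar z$. So (1) reads
$$Az=B\bar z,\qquad\text{where}\quad A=\sum_{j\le m}\chi(u_j),\quad B=\sum_{j>m}\chi(u_j).$$
As $z\ne0$, it follows that $A\bar A=B\bar B$.

The values of $\chi$ are powers of a primitive $2^k$-th root of unity $\zeta$. Its minimal polynomial $X^{2^{k-1}}+1$ takes an even value at $X=1$, so $\zeta\mapsto1$ defines a ring homomorphism $\mathbb Z[\zeta]\to\mathbb Z/2\mathbb Z$. This sends $A$ and $\bar A$ to $m$, and sends $B$ and $\bar B$ to $N-m$. Thus $m^2\equiv(N-m)^2\pmod 2$, and $N$ is even. $\square$

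*Proof of Theorem 1.* Put $\omega=\cos\alpha+i\sin\alpha$. After scaling, we may take $P$ to have vertices $0,\ x+\cos\alpha,\ x+\omega,\ \omega$, where $x>0$. Its sides are
$$x+\cos\alpha,\qquad i\sin\alpha,\qquad -x,\qquad -\omega .$$

The group $G$ is abelian and finitely generated. Hence $G=T\times C$ for some subgroup $C$, where $T$ is the finite subgroup of all elements whose order is a power of $2$. Define
$$\chi(tc)=t^5\qquad(t\in T,\ c\in C).$$
Then $\chi$ is admissible and $\chi(i)=i$, so
$$\Phi_\chi(P)=(x+\cos\alpha)+i\sin\alpha-x-\chi(\omega)=\omega-\chi(\omega).$$
If this were $0$, then $\omega=\chi(\omega)$ would lie in $T$. This would give $\omega=\omega^5$, that is, $\omega^4=1$, which is impossible for $0<\alpha<\pi/2$. By Lemma 3, $N$ is even. $\square$

The two exceptional angles of [8] play no special role: one has $\chi(\omega)=-\omega$ for $\alpha=\pi/4$, and $\chi(\omega)=-1$ for $\alpha=\pi/3$.

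## 3. All quadrilaterals

Keep the notation of Section 2, with $P$ an arbitrary simple polygon. Write $G=T\times H\times F$, where $T$ is as above, $H$ is the finite subgroup of elements of odd order, and $F$ is free abelian of finite rank. For $u\in G$, let $\ell(u)$ be the total length of the sides of $P$ whose direction lies in the coset $uH$.

**Proposition 4.** *If $N$ is odd, then $\ell(u)=\ell(-u)$ for every direction $u$ of a side of $P$.*

*Proof.* Let $S$ be the finite set consisting of the side directions of $P$ and their negatives. The quotient $\Gamma=T\times(F/F^{2^k})$ of $G$ is a finite abelian $2$-group. Choose $k$ so large that the distinct $F$-components of elements of $S$ remain distinct modulo $F^{2^k}$. Then two elements of $S$ have the same image in $\Gamma$ exactly when they lie in the same coset of $H$.

For $\gamma\in\Gamma$, let $\lambda(\gamma)$ be the total length of the sides of $P$ whose direction maps to $\gamma$. Write $-\gamma$ for the product of $\gamma$ and $-1\in T$. Every character $\chi$ of $\Gamma$ is also a character of $G$, and
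$$\sum_{\gamma\in\Gamma}\bigl(\lambda(\gamma)-\lambda(-\gamma)\bigr)\chi(\gamma)=\bigl(1-\chi(-1)\bigr)\sum_{e\text{ a side of }P}|e|\,\chi\!\left(\frac e{|e|}\right).$$
If $\chi(-1)=1$, the right side is $0$. Otherwise $\chi$ is admissible, and the right side is $0$ by Lemma 3. The characters of a finite abelian group span the space of all complex functions on it [4]. Hence $\lambda(\gamma)=\lambda(-\gamma)$ for all $\gamma$, which proves the claim. $\square$

*Proof of Theorem 2.* Call two sides of $P$ *equivalent* if the ratio of their directions lies in $\pm H$. Since $-1\notin H$, Proposition 4 shows that every equivalence class contains at least two sides.

There are at least two classes. Otherwise every angle of $P$ would be an integer multiple of $\pi/|H|$. The angle $\pi/2$ at a corner of $R$ is a sum of angles of $P$, so it would be such a multiple too. This is impossible because $|H|$ is odd.

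So $P$ has four sides, forming two classes of two. By Proposition 4, the two sides in a class have equal length and their ratio lies in $-H$. Every element of $H$ is a square in $H$. Thus the sides are, in some order,
$$e,\quad-\xi^2e,\quad f,\quad-\eta^2f\qquad(\xi,\eta\in H),$$
where $e$ and $f$ are not equivalent. The sides sum to zero, and $1-\xi^2=-2i\,\xi\operatorname{Im}\xi$, so
$$(\operatorname{Im}\xi)\,\xi e+(\operatorname{Im}\eta)\,\eta f=0 .$$
The vectors $\xi e$ and $\eta f$ are not parallel, since $e$ and $f$ are not equivalent. Hence $\operatorname{Im}\xi=\operatorname{Im}\eta=0$, and the sides are $e,-e,f,-f$. Therefore $P$ is a parallelogram.

Suppose that $P$ is not a rectangle. Then some tile has a side parallel to no side of $R$. Rotate the picture so that this side is horizontal, and choose a highest horizontal side among all the tiles. It is the top side of its tile and does not lie along the boundary of $R$. So another tile borders it from above along a segment. That tile is a parallelogram, so it has a still higher horizontal side, a contradiction. $\square$

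## 4. Polygons with more sides

The following is [8, Theorem 1.1]. The proof is a condensed form of the count given there.

**Proposition 5.** *If a rectangle is dissected into convex $q$-gons, then $q\le5$.*

*Proof.* Group the tile angles according to the point at which their vertex lies. The angles in a group sum to $2\pi$, $\pi$ or $\pi/2$. Each is less than $\pi$, so the group has at least $3$, $2$ or $1$ members, respectively. Thus the mean angle in every group is at most $2\pi/3$, with strict inequality at the corners of the rectangle. The overall mean is $(q-2)\pi/q$, so $(q-2)/q<2/3$, that is, $q<6$. $\square$

By Theorem 2 and Proposition 5, a counterexample to the conjecture of Rao, Ren and Wang, in a square or in any rectangle, would have to use pentagons. In the introduction of [8] they announce a computer-assisted proof that no convex pentagon tiles a rectangle. I have not seen that proof, and nothing above depends on it. Together with it, Theorem 2 and Proposition 5 would give the full conjecture.
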